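\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainA}{Main result A}
\newtheorem*{mainB}{Main result B}
\newtheorem*{mainC}{Main result C}
\theoremstyle{definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\uset}{\mathord{\uparrow}}
\newcommand{\dset}{\mathord{\downarrow}}
\newcommand{\uuset}{\mathord{\Uparrow}}
\newcommand{\ddset}{\mathord{\Downarrow}}
\newcommand{\bmat}[1]{\begin{bmatrix}#1\end{bmatrix}}
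\DeclareMathOperator{\src}{sc}
\DeclareMathOperator{\snk}{sk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Cok}{Coker}
\DeclareMathOperator{\Hom}{Hom}

\title{An elementary proof of the interval multiplicity formula\\
for persistence modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a persistence module over a finite poset and $I$ an interval.
Asashiba and Liu expressed the multiplicity of the interval module $V_I$ in $M$
as the difference of the ranks of two matrices built from the structure maps of
$M$. Their proof computes the almost split sequence starting from $V_I$. We prove
the same formula, in the same generality, by about a page of linear algebra. The
rank difference is additive, it equals $1$ on $V_I$, and when it is positive it
supplies a vector and a linear form that split $V_I$ off $M$. The versions of the
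formula for 2D-grids and for (co)presentations follow in a few lines each.
\end{abstract}

\section{Introduction}

Persistent homology turns a family of spaces indexed by a poset into a diagram of
vector spaces, called a persistence module. Over a finite chain, such a module is
a direct sum of interval modules, and each multiplicity is an alternating sum of
four ranks \cite[Chapter VII]{EH}. Over a general poset, such as the grids that
arise from data with several parameters, other summands occur. The interval
summands remain the easiest to interpret, and one would like to count them
without decomposing the module. Asashiba and Liu \cite{AL} found a rank formula
that does this for every interval of every finite poset. This paper gives a short
proof of their formula.

\subsection{Notation conventions}

Let $\kk$ be a field and $\bfP$ a finite poset. A \emph{module} $M$ is a functor
from $\bfP$ to finite-dimensional $\kk$-vector spaces, with structure maps
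$M_{y,x}\colon M(x)\to M(y)$ for $x\le y$. We write $V_I$ for the module attached
to an interval $I$, and $d_M(V_I)$ for its multiplicity as a direct summand of
$M$ (Definition~\ref{dfn:interval}). The following data are those of \cite{AL}.

\begin{ntn}\label{ntn:data}
For $U\subseteq\bfP$, let $\src(U)$ and $\snk(U)$ be the sets of minimal elements
(\emph{sources}) and maximal elements (\emph{sinks}) of $U$. Fix an interval $I$.
\begin{enumerate}
\item Let $\uset I$ (resp.\ $\dset I$) consist of the elements of $\bfP$ that are
$\ge$ (resp.\ $\le$) some element of $I$. Put $\uuset I:=\uset I\setminus I$ and
$\ddset I:=\dset I\setminus I$.
\item Choose total orders $\prec$ on $\src(I)$ and $\snk(I)$. Let $\src_1(I)$ be
the set of triples $(a,\tilde a,c)$, where $a\prec\tilde a$ are sources of $I$
and $c$ is a minimal common upper bound of them in $\bfP$. Let $\snk_1(I)$ be the
set of triples $(b,\tilde b,d)$, where $b\prec\tilde b$ are sinks of $I$ and $d$
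is a maximal common lower bound of them in $\bfP$.
\item Choose maps $\bfc\colon\src(\uuset I)\to\src(I)$ and
$\bfd\colon\snk(\ddset I)\to\snk(I)$ with $\bfc(a')\le a'$ and $b'\le\bfd(b')$
for all $a'$ and $b'$. Choose also $a_0\in\src(I)$ and $b_0\in\snk(I)$ with
$a_0\le b_0$.
\end{enumerate}
\end{ntn}

\begin{ntn}\label{ntn:maps}
For a module $M$, put
\begin{align*}
X_M&:=\bigoplus_{a\in\src(I)}M(a), &
X'_M&:=\bigoplus_{(a,\tilde a,c)\in\src_1(I)}M(c)\ \oplus
       \bigoplus_{a'\in\src(\uuset I)}M(a'),\\
Y_M&:=\bigoplus_{b\in\snk(I)}M(b), &
Y'_M&:=\bigoplus_{b'\in\snk(\ddset I)}M(b')\ \oplus
       \bigoplus_{(b,\tilde b,d)\in\snk_1(I)}M(d).
\end{align*}
An empty sum is the zero space. Let $\iota_b\colon M(b)\to Y_M$ be the inclusion.
Define
\[
F_M=\bmat{\sfM_1\\ \sfM_2}\colon X_M\to X'_M,\qquad
H_M=\sfM_3\colon X_M\to Y_M,\qquad
G_M=\bmat{\sfM_4&\sfM_5}\colon Y'_M\to Y_M
\]
as follows. For $v=(v_a)_a\in X_M$,
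\[
(\sfM_1v)_{(a,\tilde a,c)}:=M_{c,a}v_a-M_{c,\tilde a}v_{\tilde a},\qquad
(\sfM_2v)_{a'}:=M_{a',\bfc(a')}v_{\bfc(a')},\qquad
\sfM_3v:=\iota_{b_0}M_{b_0,a_0}v_{a_0}.
\]
On the summand indexed by $b'$, the map $\sfM_4$ is
$\iota_{\bfd(b')}M_{\bfd(b'),b'}$. On the summand indexed by $(b,\tilde b,d)$,
the map $\sfM_5$ is $\iota_bM_{b,d}-\iota_{\tilde b}M_{\tilde b,d}$. Finally, put
\[
\sfR_M:=\bmat{F_M&0\\H_M&G_M},\qquad \sfR^0_M:=\bmat{F_M&0\\0&G_M}.
\]
\end{ntn}

\subsection{Purposes}

The main theorem of \cite{AL} states that $d_M(V_I)=\rank\sfR_M-\rank\sfR^0_M$.
To our knowledge, the only proof available for an arbitrary interval is the
original one, which rests on Auslander--Reiten theory. It starts from a general
expression for multiplicities in terms of Hom-spaces and almost split sequences
\cite{ANY,DM}, and treats injective and non-injective $V_I$ separately. In the
second case it constructs projective presentations of $V_I$, of $\tau^{-1}V_I$,
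and of the middle term of the almost split sequence, the last by a pushout. The
presentations need not be minimal, so an extra projective summand is carried
along and cancelled at the end. The method was developed in \cite{AGL}.

For $I=\bfP$, a more direct description is known: $d_M(V_\bfP)$ is the
generalized rank \cite{KM}, that is, the rank of the canonical map
$\lim M\to\operatorname{colim}M$. This goes back to Kinser \cite{Kin} and
Chambers--Letscher \cite{CL}, and Br\"ustle, Desrochers and Leblanc \cite{BDL1}
proved it for all small connected categories. The reduction of these limits and
colimits to small diagrams is studied in \cite{DKM,BDL1,BDL2}. For $I\ne\bfP$,
however, the generalized rank of $M|_I$ need not be the multiplicity. For
$\bfP=\{1<2\}$, $I=\{1\}$ and $M=V_\bfP$, the former is $1$ and the latter is
$0$.

Our purpose is to show that the direct splitting argument behind the case
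$I=\bfP$ proves the whole formula. The blocks $\sfM_2$ and $\sfM_4$ impose
exactly the conditions needed to extend that splitting by zero outside $I$.

\subsection{Our contributions}

The statements below are due to Asashiba and Liu. What we contribute is their
proofs.

\medskip\noindent
(1) We prove Main result A of \cite{AL} for every field, finite poset and
interval, and for all choices in Notation~\ref{ntn:data}.

\begin{mainA}[Theorem~\ref{thm:main}]
For every module $M$ and every interval $I$ of $\bfP$,
\begin{equation}\label{eq:main}
d_M(V_I)=
\rank\bmat{\sfM_1&0&0\\ \sfM_2&0&0\\ \sfM_3&\sfM_4&\sfM_5}
-\rank\bmat{\sfM_1&0&0\\ \sfM_2&0&0\\ 0&\sfM_4&\sfM_5}.
\end{equation}
\end{mainA}

The proof consists of Lemma~\ref{lem:rank}, Lemma~\ref{lem:extend} and a check on
indecomposable modules. It uses no almost split sequences, no projective
presentations, and none of the results cited above. Injective $V_I$ needs no
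separate treatment.

Apart from the splitting idea of \cite{Kin,CL}, we borrow two standard things.
Lemma~\ref{lem:rank} is a coordinate-free form of a classical rank identity
\cite{MS}. Detecting a summand $L$ of $M$ through composites $L\to M\to L$ is
folklore in module theory.

\medskip\noindent
(2) A telescoping sum gives Main result B of \cite{AL}.

\begin{mainB}[Theorem~\ref{thm:grid}]
On a 2D-grid, \eqref{eq:main} remains true if $\sfM_1$ and $\sfM_5$ are formed
from consecutive sources and consecutive sinks only.
\end{mainB}

\noindent
(3) The formulas by (co)presentations, Main result D of \cite{AL}, are proved
there by a second use of almost split sequences, together with the salamander
lemma. We read them off from \eqref{eq:main}.

\begin{mainC}[Theorem~\ref{thm:pres}]
Let $M$ be the cokernel of $p\colon P_1\to P_0$ (resp.\ the kernel of
$q\colon Q^0\to Q^1$). Then $d_M(V_I)$ is the rank difference of the two matrices
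for $P_0$ (resp.\ $Q^0$), each bordered by the components of $p$ (resp.\ $q$).
\end{mainC}

The essential-cover theorem of \cite{AL} is deduced there from the rank formula
by a short additivity argument, which we do not repeat.

\subsection{Organization}

Section~\ref{sec:prelim} contains the definitions and the rank identity. The
formula is proved in Section~\ref{ssec:general} and specialized to grids in
Section~\ref{ssec:grid}. Section~\ref{sec:pres} treats (co)presentations, and
Section~\ref{sec:examples} gives two examples.

\section{Preliminaries}\label{sec:prelim}

\begin{dfn}\label{dfn:interval}
A nonempty subset $I\subseteq\bfP$ is an \emph{interval} if it is convex
($x\le z\le y$ with $x,y\in I$ implies $z\in I$) and connected (any two elements
are joined by a sequence in $I$ whose consecutive terms are comparable). The
module $V_I$ has the space $\kk$ at each element of $I$ and $0$ elsewhere, with
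identity maps between comparable elements of $I$.

Every module $M$ is a finite direct sum of indecomposable modules, by induction
on its total dimension. The \emph{multiplicity} $d_M(V_I)$ is the number of these
summands that are isomorphic to $V_I$.
\end{dfn}

By the Krull--Schmidt theorem, this number does not depend on the decomposition.
Our proof applies to any decomposition, so it also reproves this fact for $V_I$.

\begin{lem}\label{lem:rank}
Let $F\colon X\to X'$, $G\colon Y'\to Y$ and $H\colon X\to Y$ be linear maps of
finite-dimensional spaces. Then
\begin{equation}\label{eq:rank}
\rank\bmat{F&0\\H&G}-\rank\bmat{F&0\\0&G}
=\dim\frac{H(\Ker F)+\Img G}{\Img G}.
\end{equation}
In particular, this number lies between $0$ and $\rank H$. It is positive if and
only if there are a vector $v\in X$ and a linear form $\varphi\colon Y\to\kk$
with
\begin{equation}\label{eq:witness}
Fv=0,\qquad \varphi G=0,\qquad \varphi Hv=1.
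\end{equation}
\end{lem}

\begin{proof}
The image of the first matrix consists of the pairs $(Fx,\,Hx+Gy)$. The
projection to $X'$ maps this image onto $\Img F$, with kernel
$0\oplus(H(\Ker F)+\Img G)$. The second matrix has rank $\rank F+\rank G$. This
gives \eqref{eq:rank}. For the last claim, $Hv$ lies outside $\Img G$ if and only
if some linear form vanishes on $\Img G$ and takes the value $1$ at $Hv$.
\end{proof}

\section{The formula of interval multiplicities}

Fix an interval $I$ and the choices in Notation~\ref{ntn:data}. For a linear form
$\varphi$ on $Y_M$ and a sink $b$ of $I$, write $\varphi_b:=\varphi\iota_b$.

\subsection{The general poset case}\label{ssec:general}

The first two equations in \eqref{eq:witness} produce morphisms of modules.

\begin{lem}\label{lem:extend}
Let $M$ be a module.
\begin{enumerate}
\item[\rm(1)] If $v\in X_M$ and $F_Mv=0$, then there is a morphism
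$f\colon V_I\to M$ with $f_a(1)=v_a$ for all $a\in\src(I)$.
\item[\rm(2)] If $\varphi$ is a linear form on $Y_M$ and $\varphi G_M=0$, then
there is a morphism $g\colon M\to V_I$ with $g_b=\varphi_b$ for all
$b\in\snk(I)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $x\in\uset I$, choose a source $a\le x$ of $I$ and put
$w_x:=M_{x,a}v_a$. If $\tilde a\le x$ is another source of $I$, then $x\ge c$ for
some minimal common upper bound $c$ of $a$ and $\tilde a$. The equation
$\sfM_1v=0$ gives $M_{c,a}v_a=M_{c,\tilde a}v_{\tilde a}$, and applying $M_{x,c}$
shows that $w_x$ does not depend on $a$. Hence
\[
M_{y,x}w_x=w_y\qquad\text{for all }x\le y\text{ in }\uset I.
\]
The equation $\sfM_2v=0$ says that $w$ vanishes at the sources of $\uuset I$.
Therefore it vanishes on all of $\uuset I$.

Put $f_x(1):=w_x$ for $x\in I$, and $f_x:=0$ otherwise. Naturality along $x\le y$
is trivial if $x\notin I$. If $x\in I$, it asks that $M_{y,x}w_x$ be $w_y$ for
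$y\in I$ and $0$ for $y\in\uuset I$. We have just shown both.

(2) The argument is dual. For $x\in\dset I$, choose a sink $b\ge x$ of $I$ and
put $\psi_x:=\varphi_bM_{b,x}$. If $\tilde b\ge x$ is another sink of $I$, then
$x\le d$ for some maximal common lower bound $d$ of $b$ and $\tilde b$, and
$\varphi\sfM_5=0$ gives $\varphi_bM_{b,d}=\varphi_{\tilde b}M_{\tilde b,d}$. So
$\psi_x$ does not depend on $b$, and $\psi_yM_{y,x}=\psi_x$ for all $x\le y$ in
$\dset I$. By $\varphi\sfM_4=0$, the forms $\psi_x$ vanish at the sinks of
$\ddset I$, hence on all of $\ddset I$. Put $g_x:=\psi_x$ for $x\in I$, and
$g_x:=0$ otherwise. Naturality along $x\le y$ is trivial if $y\notin I$, and
follows from these two properties if $y\in I$.
\end{proof}

\begin{thm}\label{thm:main}
For every module $M$, we have $d_M(V_I)=\rank\sfR_M-\rank\sfR^0_M$.
\end{thm}

\begin{proof}
Call the right-hand side $\rho(M)$. An isomorphism of modules multiplies both
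matrices by invertible block diagonal matrices, so it preserves $\rho$. Each
matrix for $M\oplus N$ is, after reordering rows and columns, the direct sum of
those for $M$ and $N$, so $\rho(M\oplus N)=\rho(M)+\rho(N)$. Also $\rho\ge0$ by
Lemma~\ref{lem:rank}. It therefore suffices to prove the following two claims.

\medskip\noindent
\emph{Claim 1: $\rho(V_I)=1$.} Take $M=V_I$. Let $v=(1,\dots,1)$, and let
$\varphi$ be the sum of the coordinates. The maps $\sfM_2$ and $\sfM_4$ are zero,
since $V_I$ vanishes outside $I$. Each component of $\sfM_1v$ or $\varphi\sfM_5$
is either $1-1$ or lies in a zero space. Finally, $\varphi\sfM_3v=1$. So
\eqref{eq:witness} holds, and Lemma~\ref{lem:rank} gives
$1\le\rho(V_I)\le\rank\sfM_3=1$.

\medskip\noindent
\emph{Claim 2: if $M$ is indecomposable and $\rho(M)>0$, then $M\cong V_I$.}
Take $v$ and $\varphi$ as in \eqref{eq:witness}, and let $f$ and $g$ be the
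morphisms given by Lemma~\ref{lem:extend}. The endomorphism $gf$ of $V_I$ acts by
a scalar at each element of $I$. These scalars agree at comparable elements, so
they all agree, because $I$ is connected. The scalar at $b_0$ is
\begin{equation}\label{eq:scalar}
g_{b_0}f_{b_0}(1)=g_{b_0}M_{b_0,a_0}f_{a_0}(1)
=\varphi_{b_0}M_{b_0,a_0}v_{a_0}=\varphi H_Mv,
\end{equation}
which is $1$. Thus $gf$ is the identity, and $M=\Img f\oplus\Ker g$ with
$\Img f\cong V_I$. Since $M$ is indecomposable, $M\cong V_I$.
\end{proof}

\begin{rmk}
The proof also locates the summands. Let $r=d_M(V_I)$. By \eqref{eq:rank}, there
are $v^1,\dots,v^r\in\Ker F_M$ whose images under $H_M$ are linearly independent
modulo $\Img G_M$. Choose linear forms $\varphi^1,\dots,\varphi^r$ that vanish on
$\Img G_M$ and satisfy $\varphi^iH_Mv^j=\delta_{ij}$. By \eqref{eq:scalar}, the
associated morphisms satisfy $g^if^j=\delta_{ij}\,\mathrm{id}$. Hence
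\[
M=\Img f^1\oplus\dots\oplus\Img f^r\oplus\bigcap_{i=1}^r\Ker g^i,
\qquad \Img f^j\cong V_I,
\]
and the last term has no summand isomorphic to $V_I$.
\end{rmk}

\begin{rmk}
By naturality, every morphism $V_I\to M$ or $M\to V_I$ arises as in
Lemma~\ref{lem:extend}, from a unique $v$ or $\varphi$. So $\Ker F_M$ is
$\Hom(V_I,M)$, and $\Cok G_M$ is dual to $\Hom(M,V_I)$. By \eqref{eq:rank} and
\eqref{eq:scalar}, the right-hand side of \eqref{eq:main} is the rank of the
composition pairing between these Hom-spaces. This explains why the choices in
Notation~\ref{ntn:data} do not matter. For $I=\bfP$, the map
$\Ker F_M\to\Cok G_M$ induced by $H_M$ is the limit-to-colimit map.
\end{rmk}

\subsection{The case of a 2D-grid}\label{ssec:grid}

Let $\bfP=\{1,\dots,m\}\times\{1,\dots,n\}$ with the product order. List the
sources $a_1\prec\dots\prec a_k$ and the sinks $b_1\prec\dots\prec b_l$ of $I$ by
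increasing second coordinate. In each list the first coordinate then decreases.
Put $c_h:=a_h\vee a_{h+1}$ and $d_h:=b_h\wedge b_{h+1}$. Let $\sfM_1^\circ$
consist of the block rows of $\sfM_1$ indexed by the triples $(a_h,a_{h+1},c_h)$.
Let $\sfM_5^\circ$ consist of the block columns of $\sfM_5$ indexed by the
triples $(b_h,b_{h+1},d_h)$.

\begin{thm}\label{thm:grid}
For this $\bfP$, formula \eqref{eq:main} holds with $\sfM_1^\circ$ and
$\sfM_5^\circ$ in place of $\sfM_1$ and $\sfM_5$.
\end{thm}

\begin{proof}
By \eqref{eq:rank}, it is enough to show that $\Ker\sfM_1^\circ=\Ker\sfM_1$ and
$\Img\sfM_5^\circ=\Img\sfM_5$. Let $i<j$. The only minimal common upper bound of
$a_i$ and $a_j$ is $c=a_i\vee a_j$, and $c\ge c_h$ for $i\le h<j$. Therefore
\[
M_{c,a_i}v_{a_i}-M_{c,a_j}v_{a_j}
=\sum_{h=i}^{j-1}M_{c,c_h}
\bigl(M_{c_h,a_h}v_{a_h}-M_{c_h,a_{h+1}}v_{a_{h+1}}\bigr),
\]
which gives the first equality. Likewise $d=b_i\wedge b_j$ satisfies $d\le d_h$
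for $i\le h<j$, and the second equality follows from
\[
\iota_{b_i}M_{b_i,d}-\iota_{b_j}M_{b_j,d}
=\sum_{h=i}^{j-1}
\bigl(\iota_{b_h}M_{b_h,d_h}-\iota_{b_{h+1}}M_{b_{h+1},d_h}\bigr)M_{d_h,d}.
\qedhere
\]
\end{proof}

\section{Interval multiplicities by presentations}\label{sec:pres}

For a module $N$, put $S(N):=X_N\oplus Y'_N$ and $T(N):=X'_N\oplus Y_N$. The
functors $S$ and $T$ are direct sums of evaluations, so they are exact. On a
morphism, each gives a block diagonal matrix of its components. The maps
$\sfR_N,\sfR^0_N\colon S(N)\to T(N)$ are natural in $N$.

\begin{thm}\label{thm:pres}
Let $M$ be a module.
\begin{enumerate}
\item[\rm(1)] For any exact sequence of modules
$P_1\xrightarrow{p}P_0\to M\to0$,
\[
d_M(V_I)=\rank\bmat{\sfR_{P_0}&T(p)}-\rank\bmat{\sfR^0_{P_0}&T(p)}.
\]
\item[\rm(2)] For any exact sequence of modules
$0\to M\to Q^0\xrightarrow{q}Q^1$,
\[
d_M(V_I)=\rank\bmat{\sfR_{Q^0}\\S(q)}-\rank\bmat{\sfR^0_{Q^0}\\S(q)}.
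\]
\end{enumerate}
On a 2D-grid, one may keep only the triples used in Theorem~\ref{thm:grid}.
\end{thm}

\begin{proof}
(1) We have $T(P_0)/\Img T(p)\cong T(M)$. Since $S(P_0)\to S(M)$ is surjective,
the image of $\sfR_{P_0}$ in this quotient is $\Img\sfR_M$. So the first matrix
has rank $\rank T(p)+\rank\sfR_M$. In the same way, the second has rank
$\rank T(p)+\rank\sfR^0_M$.

(2) We have $\Ker S(q)\cong S(M)$. Since $T(M)\to T(Q^0)$ is injective, the
restriction of $\sfR_{Q^0}$ to this kernel has the same rank as $\sfR_M$. So the
first matrix has rank $\rank S(q)+\rank\sfR_M$. In the same way, the second has
rank $\rank S(q)+\rank\sfR^0_M$.

In both cases, subtract and apply Theorem~\ref{thm:main}. On a grid, run the same
argument with the smaller index sets and apply Theorem~\ref{thm:grid}.
\end{proof}

\begin{rmk}
We compare this with Main result D of \cite{AL}, in the notation used there. For
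a projective presentation $p=\sfP(\alpha)\colon\sfP(y)\to\sfP(x)$, the maps
$F_{P_0}$, $G_{P_0}$, $H_{P_0}$ are $\sfP'(\boldsymbol g_i)(x)$ for $i=1,2,3$, and
$T(p)$ forms the last two block columns of the matrices in \cite{AL}. So (1) is
the first formula there. For an injective copresentation, transposing the
matrices in (2) gives the second formula. The block
$\sfP(\boldsymbol g_3)(x')$ is printed there in the lower left corner. Its domain
and codomain place it in the first block row and second block column, and we read
the formula in that way.
\end{rmk}

\section{Examples}\label{sec:examples}

\begin{exm}
Let $\bfP=\{1<\dots<n\}$ and $I=[s,t]$ with $1<s\le t<n$. Then
$F_M=M_{t+1,s}$, $G_M=M_{t,s-1}$ and $H_M=M_{t,s}$. Put $K:=\Ker M_{t+1,t}$.
We have $H_M(\Ker F_M)=K\cap\Img M_{t,s}$ and
$\Img G_M\subseteq\Img M_{t,s}$. So the quotient in \eqref{eq:rank} is isomorphic
to $(K\cap\Img M_{t,s})/(K\cap\Img M_{t,s-1})$. Taking dimensions gives the
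classical formula
\[
d_M(V_I)=(\rank M_{t,s}-\rank M_{t+1,s})-(\rank M_{t,s-1}-\rank M_{t+1,s-1}).
\]
\end{exm}

\begin{exm}
Let $\bfP$ be the poset of type $\mathbb D_4$ with covering relations $1<2$,
$4<2$ and $2<3$, and let $I=\bfP$. With $a_0=1$, we have
$F_M=\bmat{M_{2,1}&-M_{2,4}}$, $H_M=\bmat{M_{3,1}&0}$ and $Y'_M=0$. Hence
\[
d_M(V_\bfP)=\dim M_{3,2}\bigl(\Img M_{2,1}\cap\Img M_{2,4}\bigr).
\]
In the two modules over this poset considered in \cite{AL}, the images of
$M_{2,1}$ and $M_{2,4}$ are lines in $\kk^2$. In the first, the lines coincide
and are not killed by $M_{3,2}$, so the multiplicity is $1$. In the second, they
are distinct, so it is $0$.
\end{exm}

\end{document}
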